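# From Holant Gadgets to Entanglement Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Cai, Fu and Shao used Holant gadgets to show that, outside two explicit families, a qubit state with multipartite entanglement has a computational-basis projection in which at least three qubits stay genuinely entangled. We replace "three" by the optimal number, in every local dimension. Let $s$ be the largest number of parties of a genuinely entangled $n$-party state that share a classical bit. If $s<n$, some projection keeps $\max\{s,n-s\}$ parties genuinely entangled, and this is sharp for all $n$ and $s$.

We then consider self-loops by Bell states. For $n\ge6$, some self-loop keeps $n-3$ qubits genuinely entangled unless the state belongs to one of three explicit families. This determines all states of at least six qubits whose multipartite entanglement is destroyed by every Bell self-loop. The bound $n-3$ cannot be improved.

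## 1 Introduction

### 1.1 Holant problems

A *signature* of arity $n$ is a map $f:D_1\times\dots\times D_n\to\mathbb C$, where the $D_i$ are finite sets. A Holant problem asks for the value of a tensor network built from a fixed set of signatures. Its complexity is usually classified by induction on arity. The two basic gadgets that lower the arity are *pinning*, which fixes one variable, and the *self-loop*, which contracts two variables through a binary signature.

Cai, Fu and Shao [2] proved a theorem on the entanglement that survives pinning, and a dichotomy for real Boolean Holant problems with a signature of odd arity. The dichotomy has since been extended to all real signatures [14], to complex signatures [11, 7, 10], and to all finite domains [17]. We claim nothing new about it. Our subject is their main entanglement theorem, together with their question about self-loops.

### 1.2 Quantum entanglement theory

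We identify a nonzero signature $f$ with the unnormalized state $\sum_x f(x)|x\rangle$. Pinning $x_i$ to $a$ gives the *projection* $f_i^a$. A state of at least two parties is *genuinely entangled* if it is not a tensor product across any bipartition.

**Definition 1.1 (Entanglement depth).** The *blocks* of a state are the sets of parties in its finest tensor factorization. Its *depth* is the largest size of a block. The zero signature has depth $0$.

Genuine entanglement of $n$ parties means depth $n$. *Multipartite entanglement*, in the sense of [2], means depth at least $3$.

### 1.3 Existing preservation results

Suitable local projections of a genuinely entangled state leave any two chosen qubits entangled [13, 5]. If the basis may depend on the state, measuring one party can preserve genuine entanglement [18]. In a Holant problem, however, the available projections are prescribed. Backens [1] showed that $|0\rangle,|1\rangle,|+\rangle,|-\rangle$ suffice to preserve multipartite entanglement. The following theorem uses only the first two.

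**Theorem 1.2 ([2]).** *Let $f$ be a state of $n\ge4$ qubits with depth at least $3$ and $f(0^n)\ne0$. Then some projection has depth at least $3$, unless the support of $f$ lies in $\{0^n,1^n\}$, or $n=4$ and the support lies in $\{0000,0011,1100,1111\}$ after a permutation of the qubits.*

### 1.4 Our results

The loss of depth under projections is governed by common information in the sense of Gács and Körner [6].

**Definition 1.3 (Shared bit).** A set $B$ of parties *shares a bit* if there are sets $E_i\subseteq D_i$ for $i\in B$ such that, on the support of $f$, the conditions $x_i\in E_i$ are all equivalent and are neither always true nor always false.

**Theorem 1.4.** *Let $f$ be a genuinely entangled state of $n\ge2$ parties with arbitrary finite local dimensions. Let $s\ge1$ be the largest number of parties that share a bit. If $s<n$, then some projection $f_i^a$ has depth at least*
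$$\max\{s,\ n-s\}.$$
*For all $1\le s<n$ there is a qubit state for which no projection does better.*

In particular, genuine entanglement itself survives some projection whenever no two parties share a bit. To include the case $s=n$, call $\sum_t f_t$ a *direct sum* if support points of different summands differ in every coordinate.

**Corollary 1.5.** *Let $k\ge1$ and $n\ge2k+1$. All projections of an $n$-party state have depth at most $k$ if and only if the state is a direct sum of one or more states of depth at most $k$. This fails for $n=2k$.*

**Remark:** Theorem 1.2 for $n\ge5$ is the case of qubits and $k=2$. Section 2.2 also recovers its four-qubit case.

### 1.5 Classification of the extraordinary quantum states

Cai, Fu and Shao also found states $|\Psi_6\rangle$ and $|\Psi_8\rangle$ with the *Bell property*: they are genuinely entangled, but each self-loop by a Bell state gives a product of Bell states. We determine all states that behave like this, under a much weaker hypothesis.

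Identify a two-qubit state with a $2\times2$ matrix. Up to phases, the Bell states are the elements of
$$K=\{I,\ \mathfrak iX,\ \mathfrak iY,\ \mathfrak iZ\},$$
where $X,Y,Z$ are the Pauli matrices. Let $\Gamma$ be the group consisting of $\pm K$ and the sixteen matrices $\frac12(\pm I\pm\mathfrak iX\pm\mathfrak iY\pm\mathfrak iZ)$. Two states are *equivalent* if they differ by a scalar, Pauli operations and a permutation of the qubits.

**Definition 1.6 (Exceptional states).** A state is *exceptional* if it is equivalent to one of the following.

- A *spike* $\sum_{\sigma\in K}c_\sigma\sigma^{\otimes q}$ on $2q\ge6$ qubits, with at least two nonzero coefficients.
- A *hexacode state* $(g_1\otimes\dots\otimes g_6)\sum_{\sigma\in K}\sigma^{\otimes3}$ on six qubits, with all $g_i\in\Gamma$.
- A *Steane state* $\sum_{\sigma\in K}\sigma^{\otimes3}\otimes\sigma a$ on seven qubits, with $0\ne a\in\mathbb C^2$.

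Expanding the sum shows that $|\Psi_8\rangle$ is the spike $\frac12\sum_\sigma\sigma^{\otimes4}$. The Steane states are the code states of Steane's seven-qubit code.

**Theorem 1.7.** *A genuinely entangled state of $n\ge6$ qubits has a Bell self-loop of depth at least $n-3$ if and only if it is not exceptional.*

**Corollary 1.8.** *Let $f$ be a state of $n\ge6$ qubits.*

1. *If $f$ is genuinely entangled, some Bell self-loop has depth at least $n-4$, unless $f$ is equivalent to a Steane state or to $|\Psi_8\rangle$.*
2. *If $f$ has multipartite entanglement, every Bell self-loop destroys it exactly when $f$ is equivalent to a six-qubit spike, a hexacode state, a Steane state, or $|\Psi_8\rangle$.*
3. *If $f$ has the Bell property, it is equivalent to a hexacode state or to $|\Psi_8\rangle$.*

One might hope to reach depth $n-2$, that is, genuine entanglement, by excluding a few more families. The next theorem shows that the obstructions at this level are far more numerous.

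**Theorem 1.9.** *For every $n\ge21$ there are genuinely entangled, non-exceptional $n$-qubit states none of whose Bell self-loops is genuinely entangled. There are $2^{\Omega(n^{3/2})}$ inequivalent supports on which every choice of nonzero amplitudes gives such a state.*

**Remark:** The closest earlier results occur inside dichotomy proofs [14, 16, 9, 8, 10]. They concern signatures whose self-loops are products of *binary* signatures of a restricted kind, such as orthogonal ones or members of a finite group. In that setting Guan, Shao and Tang [8] already use the hexacode state and the group $\Gamma$. Theorem 1.7 allows arbitrary factors of any arity up to $n-4$. It uses all four Bell states; we do not treat self-loops by $|00\rangle+|11\rangle$ alone.

Theorem 1.4 is an analogue of Tutte's theorem on connected matroids [15]. The name "spike" comes from Miller's theorem on matroids with many 4-element circuits and cocircuits [12]. Our list also resembles the classification of self-orthogonal quaternary codes generated by words of weight four [4]. None of these results is used in the proofs.

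Section 2 proves Theorem 1.4 and Corollary 1.5. Section 3 collects tools for self-loops. Section 4 outlines the proof of Theorem 1.7, and Section 5 contains the remaining proofs.

## 2 Preservation of Entanglement Depth under Projections

### 2.1 Unique prime factorization and a chain lemma

A nonzero signature is *irreducible* if it is not a tensor product of two signatures of positive arity. Every nonzero signature is a product of irreducible ones, uniquely up to order and scalars [3]. Their variable sets are its blocks.

We say that $g$ *divides* $f$ if $f=g\otimes h$, where $h$ may be a scalar or zero. A family is *coprime* if no irreducible signature divides all its members. We use the following immediate fact throughout.

> If $t'\ne0$ arises from $t$ by applying linear functionals to individual variables, then each block of $t'$ lies in a block of $t$.

**Lemma 2.1 (Chain lemma).** *Let $f$ be irreducible of arity at least $2$, and let $\ell$ be a variable. There are a nonempty set $C\not\ni\ell$ and an assignment $c$ to $C$ such that $h=f|_{C=c}$ is irreducible, and either $|C|=1$ or $C$ shares a bit. For qubits, $f=|c\rangle\otimes h+|\bar c\rangle\otimes h'$ for some $h'$, where $\bar c$ is the complement of $c$.*

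*Proof.* Choose $(C,c)$ with $C$ nonempty, $\ell\notin C$ and $h$ irreducible, such that $|C|$ is minimum. A choice exists, since we can pin every variable except $\ell$. Let $A$ be the complement of $C$, and suppose $|C|\ge2$.

Let $W$ be the set of assignments $y$ with $f|_{C=y}\neq0$. Let $W_0\subseteq W$ consist of those for which this restriction is a multiple of $h$. Since $f$ is irreducible, $W_0\ne W$.

Suppose $y\in W_0$ and $y'\in W$ agree at some $i\in C$. The projection $f_i^{y_i}$ has a block $A'\supseteq A$. Its factor on $A'$ is obtained, up to a scalar, by pinning all other variables of $f$. Minimality of $|C|$ gives $A'=A$. Thus $h$ divides $f_i^{y_i}$, and $y'\in W_0$.

Put $E_i=\{y_i:y\in W_0\}$. On the support of $f$, each condition $x_i\in E_i$ is equivalent to $x|_C\in W_0$. Hence $C$ shares a bit. For qubits this forces $W=\{c,\bar c\}$. ∎

Blocks are unchanged by invertible maps on individual variables. The lemma therefore holds in any local bases, orthogonal or not.

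### 2.2 The proof of Theorem 1.4

*Proof.* Lemma 2.1 gives a set $C$ with $|C|\le s$. Pinning one $i\in C$ to $c_i$ leaves a block containing the complement of $C$. This projection has depth at least $n-s$.

Call two support points adjacent if they agree in some coordinate. The resulting graph is connected, because otherwise a component would define a bit shared by all $n$ parties. Let $B$ share a bit, with $|B|=s$. There are adjacent points $x,y$ on which this bit differs; say $x_i=y_i=a$.

The support of $f_i^a$ is the product of the supports of its factors. We can thus pass from $x$ to $y$ inside the support by changing one block at a time. At some step the bit changes, and then every coordinate in $B$ changes. So $B$ lies in one block of $f_i^a$, which has depth at least $s$.

For sharpness, give $y\in\{0,1\}^r$ the amplitude $2^{y_1y_2+\dots+y_{r-1}y_r}$.

- If $s\le n/2$, take $r=n-2s+2$, and replace each of $y_1,y_r$ by $s$ equal copies.
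- If $s>n/2$, take $r=2$, with $s$ copies of $y_1$ and $n-s$ copies of $y_2$.

The state is irreducible, and only copies of the same bit share a bit. Pinning a variable makes its copies constant and cuts the path at that position. Every remaining block has size at most $\max\{s,n-s\}$. ∎

*Proof of Corollary 1.5.* A nonzero projection of a direct sum is a projection of one summand. This proves sufficiency.

For necessity, split the support into connected components and consider one summand. If it were irreducible, it would have $s<n$, hence a projection of depth at least $n/2>k$. So it is reducible. Each of its irreducible factors then divides a nonzero projection and has arity at most $k$.

The example above with $n=2k$ and $s=k$ proves the last assertion. ∎

**Remark:** Let $n=4$, and suppose $f$ has depth at least $3$ but no projection does. Then $f$ is irreducible and $s\in\{2,4\}$. If $s=2$, apply Lemma 2.1 twice, choosing the second $\ell$ inside the first $C$. This gives two disjoint pairs that each share a bit, which is the four-qubit exception of Theorem 1.2.

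## 3 Preliminaries for Self-Loops

### 3.1 Definitions and notations

From now on all variables are Boolean. We write $A+x$ and $A-x$ for adding and removing a variable, and we sometimes omit $\otimes$. The notation $\sigma(x,y)$ displays the variables of a binary signature, while $\sigma_xf$ means that the matrix $\sigma$ acts on variable $x$ of $f$. A *local image* is obtained by applying an invertible matrix to each variable.

For $\sigma,\tau\in K$ we have $\det\sigma=1$, $\sigma^2=\pm I$, and $\sigma^{\mathsf T},\bar\sigma\in\{\pm\sigma\}$. Also $\sigma\tau=\chi(\sigma,\tau)\tau\sigma\in\pm K$, where $\chi(\sigma,\tau)=\pm1$. Products used as labels are read modulo sign.

In $\mathrm{PGL}_2(\mathbb C)$, the set $K$ is a Klein four-group and is its own centralizer. The image $A_4$ of $\Gamma$ consists of $K$ and the elements that permute its three involutions cyclically.

The *outcome* of $f$ on the pair $e=\{i,j\}$ with *label* $\sigma\in K$ is the Bell self-loop
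$$f_e^\sigma=\sum_{a,b}\sigma_{ab}\,f|_{x_i=a,\,x_j=b}.$$
The order of $i,j$ affects only the sign. We have $f=\frac12\sum_\sigma\bar\sigma(i,j)\otimes f_e^\sigma$. Contractions on disjoint pairs commute, and we write $f_{e,e'}^{\sigma,\tau}$ for the result of two of them.

Start from $\sum_\sigma\sigma(1,2)\bar\sigma(3,4)=2I(1,3)I(2,4)$. Apply $\tau$ to variables $1$ and $2$, and possibly exchange variables $3$ and $4$. This shows that, for any signs $\varepsilon_\sigma$, there is a $\tau\in K$ with
$$\sum_\sigma\varepsilon_\sigma\,\sigma(1,2)\sigma(3,4)=
\begin{cases}\pm2\,\tau(1,3)\tau(2,4)&\text{if }\prod_\sigma\varepsilon_\sigma=1,\\
\pm2\,\tau(1,4)\tau(2,3)&\text{if }\prod_\sigma\varepsilon_\sigma=-1.\end{cases}\tag{3.1}$$
Multiplying $\varepsilon_\sigma$ by $\chi(\sigma,\rho)$ multiplies $\tau$ by $\rho$. In particular every $\tau$ occurs in both cases.

The pairs carrying the copies of $\sigma$ in $\sum_\sigma\sigma^{\otimes q}\otimes r_\sigma$ are its *legs*. Pauli operations and a transposition on one leg change the signs of the four terms arbitrarily, up to a common scalar. So these signs do not matter up to equivalence.

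### 3.2 Signature factorization

A *join* of signatures $u,v$ on disjoint variables contracts a variable of $u$ with a variable of $v$ through an invertible matrix.

**Lemma 3.1.**

(a) *If $u_0,u_1$ are coprime on $A$, and $v_0,v_1$ are coprime on a disjoint set $B$, then $u_0v_0+u_1v_1$ is irreducible.*

(b) *A join of irreducible signatures of arity at least $2$ is irreducible.*

(c) *If all members of a linear space factor across one bipartition, then one signature on one of the two sides divides them all.*

(d) *Let $f$ be irreducible of arity at least $2$. Applying a functional to a fixed variable gives an irreducible signature, with finitely many exceptions up to scalars.*

*Proof.* (a) The sum has rank $2$ across $A|B$, and rank is multiplicative over tensor factors. If the sum is reducible, it therefore has an irreducible factor inside $A$ or inside $B$. This factor divides both $u_i$ or both $v_i$.

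(b) The two slices of an irreducible signature at any variable are coprime. Apply (a).

(c) A linear space of matrices of rank at most one has a common column space or a common row space.

(d) Otherwise three non-proportional members of the pencil factor across the same bipartition. The $2\times2$ minors are quadratic, so all members do. By (c), the slices of $f$ are not coprime. (Compare [18].) ∎

Three variables form a *triplet* if $f=a_1a_2a_3\otimes h+b_1b_2b_3\otimes h'$, where $(a_i,b_i)$ is a basis for the $i$-th of them.

**Lemma 3.2.** *Let $f$ be irreducible of arity at least $4$.*

(a) *Any two variables of a triplet have an irreducible outcome.*

(b) *Suppose $f=\sum_{\sigma\in\Lambda}\sigma_ku\otimes t_\sigma$, where $u$ is irreducible on a proper subset $A\ni k$ of the variables and $|A|\ge3$. If $\sigma_ku\propto\sigma_xu$ for all $\sigma\in\Lambda$ and $x\in A$, then $f$ has a triplet.*

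*Proof.* (a) The signatures $h,h'$ are coprime. By Lemma 3.1(a), it suffices to find a label that annihilates neither $a_1a_2$ nor $b_1b_2$.

Each product vector survives at least two labels. If the two sets of labels were disjoint, $a_1a_2$ and $b_1b_2$ would lie in opposite eigenspaces of $\rho\otimes\rho$ for some $\rho\in K\setminus\{I\}$. All four vectors would then be eigenvectors of $\rho$, with opposite eigenvalues for $a_i$ and $b_i$. But this gives the two products the same eigenvalue.

(b) As $f$ is irreducible, $\Lambda$ contains some $\rho\neq I$. The signature $u$ is an eigenvector of each $\rho_k\rho_x$. A second such $\rho$ would force a Bell factor of $u$ on $\{k,x\}$, so $\Lambda=\{I,\rho\}$. Hence $f$ is also an eigenvector of each $\rho_k\rho_x$. Any three variables of $A$ form a triplet in the eigenbasis of $\rho$. ∎

**Lemma 3.3.** *Let $t=\sum_\sigma\sigma^{\otimes q}\otimes r_\sigma$ with $q\ge2$. Assume the $r_\sigma$ are coprime signatures, or are scalars of which at least two are nonzero. Then $t$ is irreducible, unless $q=2$ and the $r_\sigma$ are scalars that agree up to sign.*

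*Proof.* On any two legs, $t$ is fixed by $X^{\otimes4}$ and $Z^{\otimes4}$. Each irreducible factor is an eigenvector of the restrictions of both operators. These restrictions must commute, so each block contains an even number of the four variables.

Suppose no leg is divided between blocks. A factor avoiding the first leg would divide every $\sigma^{\otimes(q-1)}\otimes r_\sigma$. These are coprime, so $t$ is irreducible.

Otherwise every leg is divided between the same two blocks. There is no further block, since its factor would divide all $r_\sigma$. Contracting the first leg shows, by Lemma 3.1(b), that $\sigma^{\otimes(q-1)}\otimes r_\sigma$ is irreducible. Thus $q=2$, the $r_\sigma$ are scalars, and $r_\sigma\sigma=\pm t_1\sigma t_2$ for two fixed matrices $t_1,t_2$. Taking determinants shows that $r_\sigma^2$ is constant. ∎

## 4 Proof Outline for Theorem 1.7

Call $f$ *fragile* if it is irreducible of arity $n\ge6$ and all its outcomes have depth at most $n-4$. Equivalently, $f$ is irreducible and every outcome factors across a bipartition with at least two variables on each side. We restate Theorem 1.7.

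**Theorem 4.1.** *A signature is fragile if and only if it is exceptional.*

A pair of variables is a *bridge* of an outcome if the outcome has exactly two blocks and the pair meets both. It is a *cap* if the other $n-4$ variables of the outcome form a block.

**Lemma 4.2.** *Let $f$ be fragile and let $e,e'$ be disjoint pairs. If $f_{e,e'}^{\sigma,\tau}$ is irreducible, then $e'$ is a bridge or a cap of $f_e^\sigma$, and $e$ is a bridge or a cap of $f_{e'}^\tau$.*

*Conversely, $f_{e,e'}^{\sigma,\tau}$ is irreducible for every $\tau$ if $e'$ is a bridge of $f_e^\sigma$, and for some $\tau$ if $e'$ is a cap.*

*Proof.* A block of $f_e^\sigma$ avoiding $e'$ survives the second contraction, so its presence makes $e'$ a cap. If there is no such block, there are at most two blocks, and fragility makes $e'$ a bridge. The converse follows from Lemma 3.1(b) and the fact that $K$ is a basis. ∎

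We prove Theorem 4.1 by induction on $n$. Section 5.1 checks the exceptional states, and shows that it suffices to recognize a spike up to local images. If $n\ge7$ and some variable lies in no cap, we project that variable and use the induction hypothesis (Section 5.2).

Otherwise we argue directly. Section 5.3 uses the chain lemma to show that some outcome has exactly two blocks. Section 5.4 studies the linear relations among the twelve outcomes inside a triple of variables. These relations and Lemma 4.2 settle the case $n=6$ in Section 5.5, and the case $n\ge7$ in Section 5.6.

## 5 Full Proof

### 5.1 Exceptional states and local images of spikes

Let $f=(L_1\otimes\dots\otimes L_{2q})\sum_\sigma c_\sigma\sigma^{\otimes q}$, with all $L_x$ invertible. Put $M=L_x^{\mathsf T}\tau L_y$. The outcome $f_{xy}^\tau$ is a local image of
$$\sum_\sigma c_\sigma\operatorname{tr}(M^{\mathsf T}\sigma)\,\sigma^{\otimes(q-1)}\qquad\text{if $(x,y)$ is a leg,}\tag{5.1}$$
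$$\sum_\sigma\pm c_\sigma\,(\sigma M\sigma)\otimes\sigma^{\otimes(q-2)}\qquad\text{if $x,y$ lie in different legs.}\tag{5.2}$$

**Lemma 5.1.** *Exceptional states are fragile.*

*Proof.* They are irreducible by Lemma 3.3. If $M\in\pm K$, then (5.1) has at most one term, and (5.2) equals
$$M\otimes\sum_\sigma\pm c_\sigma\sigma^{\otimes(q-2)}.\tag{5.3}$$
This handles spikes.

For hexacode states we must also consider $M\in\Gamma\setminus\pm K$. Then $\operatorname{tr}(M^{\mathsf T}\sigma)=\pm1$. Since $M$ permutes the involutions of $K$ cyclically, $\sigma M\sigma=\pm M^{-1}\sigma M^2$. By (3.1), both (5.1) and (5.2) are products of two binary signatures.

By (5.1), (5.3) and (3.1), all outcomes of $|\Psi_8\rangle$ have depth $2$. A Steane state arises by applying a functional to one variable of $|\Psi_8\rangle$, so its outcomes have depth at most $2$. ∎

**Lemma 5.2.** *A fragile local image of a spike is exceptional.*

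*Proof.* Let $\Lambda=\{\sigma:c_\sigma\ne0\}$. Absorbing a Pauli matrix into each leg, we may assume $I\in\Lambda$. Let $x,y$ lie in different legs.

If the matrices $\sigma M\sigma$ with $\sigma\in\Lambda$ are proportional, then $M$ centralizes $\Lambda$ in $\mathrm{PGL}_2$.

If they are not, Lemma 3.3 gives $q=3$, and (5.2) must factor across one of the two other pairings of its four variables. Hence $c_\sigma\sigma M\sigma=\pm t_1\sigma t_2$ for all $\sigma\in K$. Here $t_1t_2\propto M$, and determinants show that all four $c_\sigma$ agree up to sign. In $\mathrm{PGL}_2$, the map
$$\sigma\mapsto(M^{-1}\sigma M)\sigma=t_2^{-1}\sigma t_2$$
is an injective homomorphism. The homomorphism property says that $M^{-1}KM$ centralizes $K$, so it equals $K$. Injectivity says that $M$ fixes no involution of $K$. Thus $M\in A_4$.

Let $G=A_4$ if the second alternative ever occurs. Otherwise let $G$ be the centralizer of $\Lambda$. For $|\Lambda|\ge3$ this centralizer is $K$. For $\Lambda=\{I,\rho\}$ it is generated by $K$ and the torus of invertible elements of $\operatorname{span}(I,\rho)$. In each case $K\subseteq G$, and every Klein four-subgroup of $G$ is conjugate to $K$ within $G$.

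Projectively $L^{\mathsf T}=YL^{-1}Y$. So $L_x^{-1}KL_y\subseteq G$ whenever $x,y$ lie in different legs. It follows that all $L_x$ lie in one coset $LG$, and that $L^{-1}KL\subseteq G$. We may choose $L$ in this coset to normalize $K$ and have determinant $1$.

The map $\sigma\mapsto L\sigma L^{\mathsf T}$ then permutes $K$ up to signs, and $L$ normalizes $\Gamma$. Hence $L^{\otimes n}$ and its inverse preserve fragility, and they preserve spikes and hexacode states up to equivalence. We may therefore assume that all $L_x\in G$. If $G$ is $K$ or $A_4$, we are done.

In the remaining case, Pauli operations move all $L_x$ into the torus. Then
$$f=c_I\bigotimes_t u_t+c_\rho\bigotimes_t\rho u_t,\qquad u_t=\alpha_tI+\beta_t\rho.$$
If $\alpha_t\beta_t\ne0$, both terms survive the contraction of leg $t$ with label $I$. That outcome is irreducible by Lemma 3.3. So each $u_t$ is a multiple of $I$ or $\rho$, and $f$ is equivalent to a spike. ∎

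### 5.2 A variable that lies in no cap

In Sections 5.2–5.6, $f$ is fragile of arity $n$.

**Lemma 5.3.** *Let $n\ge7$, and assume Theorem 4.1 for arity $n-1$. If a variable $z$ lies in no cap of any outcome, then $f$ is exceptional.*

*Proof.* Apply a functional to $z$. A block of size $n-4$ or more in an outcome of the result would be a whole block of the corresponding outcome of $f$, and would put $z$ in a cap. By Lemma 3.1(d), infinitely many non-proportional members of the plane $\operatorname{span}(f_z^0,f_z^1)$ are therefore fragile.

Exceptional states of arity $n-1$ lie in finitely many linear spaces: spaces of spikes, spaces of Steane states, and lines spanned by hexacode states. One of these contains the whole plane.

If it is a space of Steane states, then $f$ is equivalent to $\sum_\sigma\sigma^{\otimes3}\otimes\sigma w$ for an invertible matrix $w$. Lemma 5.2 applies.

Otherwise $f$ is equivalent to $\sum_\sigma\sigma^{\otimes q}\otimes r_\sigma(z)$ with $q\ge3$. Contracting $z$ with a leg variable gives $\sum_\sigma\pm\sigma^{\otimes(q-1)}\otimes\sigma r_\sigma$. By Lemma 3.3 the vectors $\sigma r_\sigma$ are proportional, so $r_\sigma=c_\sigma\sigma a$. Fragility now requires $\sum_\sigma\pm c_\sigma\sigma^{\otimes(q-1)}$ to be reducible. By Lemma 3.3 again, $q=3$ and the $c_\sigma$ agree up to sign. So $f$ is equivalent to a Steane state. ∎

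### 5.3 Some outcome has two blocks

**Lemma 5.4.** *If $n=6$, or if every variable lies in a cap, then some outcome has exactly two blocks.*

*Proof.* Assume that no outcome has exactly two blocks. Then there are no bridges, and the factor on any cap is a product of two unary signatures. A cap exists by hypothesis when $n\ge7$. For $n=6$ this is Lemma 5.5(d) below, whose proof does not use the present lemma.

**Step 1: the structure around a cap.** Let $e'=\{k,l\}$ be a cap of an outcome on $e=\{i,j\}$. Let $g$ be the irreducible factor of that outcome on the remaining set $A$.

Let $\Lambda$ be the set of labels $\sigma$ for which $f_e^\sigma$ is nonzero and divisible by $g$. Define $\Lambda'$ in the same way for $e'$. By Lemma 4.2, if $f_{e,e'}^{\sigma,\tau}\ne0$, then $\sigma\in\Lambda$ exactly when $\tau\in\Lambda'$. Hence
$$f=w\otimes g+f',$$
where $w$ involves only labels in $\Lambda\times\Lambda'$, and $f'$ only labels in $(K\setminus\Lambda)\times(K\setminus\Lambda')$. As $f$ is irreducible, $f'\ne0$. So $\Lambda$ and $\Lambda'$ are proper subsets of $K$.

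Suppose $w$ is irreducible, and take $m\in A$. Projecting the pair $e$ of $f_{km}^I$ onto the span of $\Lambda$ gives a join of $w$ and $g$, which is irreducible. Thus every block of $f_{km}^I$ meets $e$. This outcome has at most two blocks, a contradiction.

So $w$ is reducible. Some outcome of $w$ on $e$ vanishes, so $i,j$ either lie in one block of $w$ or are both unary blocks. The same holds for $e'$. Hence $w$ factors across $e|e'$. Both factors occur on caps, so $w$ is a product of four unary signatures.

Choose orthonormal bases on these four variables in which $w\propto|0000\rangle$. A Bell state with label outside $\Lambda$ has zero $00$ entry in these bases. Its matrix is unitary, so its $11$ entry is zero too. The same applies to $\Lambda'$. After rescaling $g$,
$$f=|0000\rangle\otimes g+\sum_{a\in e,\ b\in e'}|1_a1_b\rangle\otimes g_{ab},\tag{5.4}$$
where $|1_a1_b\rangle$ has ones at $a,b$ and zeros at the other two variables.

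Let $\nu_x$ be the orthogonal projector onto $|1\rangle$ at variable $x$. Then
$$(\nu_i+\nu_j-\nu_k-\nu_l)f=0,\qquad\nu_i\nu_jf=\nu_k\nu_lf=0.\tag{5.5}$$
Each of $e,e'$ is a cap, with factor $|00\rangle$, of an outcome on the other. We also note the following.

$(*)$ If $\nu_i\nu_j$ annihilates a signature in which $i$ is a unary block and $j$ is not, then the factor on $i$ is $|0\rangle$. The same holds for $k,l$.

**Step 2: twins.** Some $g_{ab}$ is not a multiple of $g$. Rename the variables so that it is $g_{jl}$. By Lemma 3.1(a),
$$P=f|_{x_i=x_k=0}=|00\rangle_{jl}\otimes g+|11\rangle_{jl}\otimes g_{jl}$$
is irreducible.

For $m\in A$, contracting $\{k,m\}$ when $k$ is in the state $|0\rangle$ applies a functional to $m$. The four labels give functionals that span the dual space. Use two independent ones as coordinates for $m$. Apply Lemma 2.1 to $P$ with $\ell=l$, obtaining $C$ and $h$.

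Suppose $|C|\ge3$, and choose $m,m'\in C-j$. By Lemma 3.2(a), some $P_{mm'}^\sigma$ is irreducible. Then $\{i,k\}$ is a cap of $f_{mm'}^\sigma$, and its factor is $|00\rangle$ by $(*)$. Formula (5.4) for this new cap makes $P$ reducible, a contradiction.

Thus $|C|\le2$. Also $j\notin C$, since pinning $j$ makes $l$ constant, while $h$ has arity at least $2$.

Take $m\in C$, and let $\sigma$ be the label whose functional performs the pinning of $m$ given by Lemma 2.1. Write $P'$ for $P$ after this pinning. By (5.4),
$$f_{km}^\sigma|_{x_i=0}=P'+|10\rangle_{jl}\otimes Q$$
for some $Q$. Multiplication by $\epsilon^{x_j-x_l}$ preserves blocks, and sends this signature to $P'$ as $\epsilon\to0$. Factoring across a given bipartition is a closed condition. Hence the $n-2-|C|$ variables of $h$ lie in one block of $f_{km}^\sigma$.

Fragility now forces $C=\{m,m'\}$, and $\{i,m'\}$ is a cap of $f_{km}^\sigma$. Write
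$$P=a_ma_{m'}\otimes h+b_mb_{m'}\otimes h',\qquad P'\propto a_{m'}\otimes h.$$
Apply Step 1 to the new cap. By $(*)$, its projectors at $i$ and $k$ are again $\nu_i$ and $\nu_k$. We obtain projectors $\nu_m,\nu_{m'}$ with
$$(\nu_k+\nu_m-\nu_i-\nu_{m'})f=0,\qquad\nu_k\nu_mf=0.\tag{5.6}$$

The projector $\nu_{m'}$ annihilates $f_{km}^\sigma$, hence the limit $P'$, hence $a_{m'}$. Pinning $x_i=x_k=0$ in (5.6) gives $(\nu_m-\nu_{m'})P=0$, so $\nu_ma_m=0$. The two projectors are therefore determined by $a_m$ and $a_{m'}$.

Repeating the argument with $m,m'$ exchanged gives $(\nu_k+\nu_{m'}-\nu_i-\nu_m)f=0$ with the same projectors. Together with (5.5) and (5.6), this yields
$$\nu_if=\nu_kf,\qquad\nu_jf=\nu_lf,\qquad\nu_mf=\nu_{m'}f.$$

Call two variables *twins* if they are equal on the support in some orthonormal bases. Say that two twin pairs *exclude* each other if some combination of their values never occurs. We have shown that $e\cup e'$ consists of two twin pairs that exclude each other, and that one of them also excludes a third twin pair. For $n=6$, we have also shown that all six variables lie in caps.

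**Step 3: the contradiction.** Every variable now has a twin. It has only one. Indeed, suppose $\nu_xf=\nu_yf$ and $\nu'_xf=\nu'_{y'}f$ with $y\ne y'$. Then $[\nu_x,\nu'_x]f=0$. The slices of $f$ at $x$ are independent, so the two projectors commute. Thus $x,y,y'$ form a triplet, contrary to Lemma 3.2(a).

The bases for a twin pair are unique up to order and phases, since $\operatorname{span}(|00\rangle,|11\rangle)$ contains only two product lines. So $f$ arises by doubling every variable of an irreducible signature $p$ of arity $n/2\ge3$. By Step 2, of any two variables of $p$, one excludes a variable different from both.

A contraction on a twin pair applies a functional $(\beta_0,\beta_1)$ to a variable of $p$. Here $|\beta_0|=|\beta_1|$, since these are the diagonal entries of a unitary matrix. At each variable take two independent such functionals as coordinates, and apply Lemma 2.1.

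If $|C|=1$, then $f$ has an outcome that is the doubling of an irreducible signature of arity at least $2$. That outcome is irreducible, which is impossible. Hence, for two variables $u,v$,
$$p=a_ua_v\otimes h_0+b_ub_v\otimes h_1.$$
Both entries of each of $a_u,b_u,a_v,b_v$ are nonzero in the twin bases.

Say $u$ excludes $z\notin\{u,v\}$, so that $p|_{x_u=c,\,x_z=c'}=0$. Since $a_v,b_v$ are independent, both $h_0$ and $h_1$ vanish at $x_z=c'$. Then $z$ is constant on the support of $p$, contradicting irreducibility. ∎

### 5.4 Outcomes with two blocks

Fix three variables $i,j,k$. Consider the three families
$$R_\sigma=\sigma_kf_{ij}^\sigma,\qquad S_\sigma=\sigma_if_{jk}^\sigma,\qquad T_\sigma=\sigma_jf_{ik}^\sigma,$$
where the surviving variable among $i,j,k$ is renamed $*$. Up to sign, $R_\sigma$ is the contraction of $f$ with $\sigma(i,j)\sigma(k,*)$, and similarly for the others.

By (3.1), the $S_\tau$ and $T_\rho$ are, up to scalars, the eight combinations $\sum_\sigma\pm R_\sigma$. Changing the sign at $\sigma$ in the combination for $S_\tau$ gives that for $T_{\sigma\tau\rho_0}$, with $\rho_0$ fixed. Thus $R_\sigma,S_\tau,T_{\sigma\tau\rho_0}$ satisfy a linear relation with nonzero coefficients. We call such a triple *related*. Any two members of different families lie in a related triple. A similar comparison of three contractions, for products of binary signatures, appears in [10].

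**Lemma 5.5.**

(a) *If all $R_\sigma$ and $S_\tau$ have the same two blocks, there is an irreducible $u$ on the block containing $*$ such that, with $*$ renamed $j$, $\sigma_ju$ divides $f_{ik}^\sigma$ for every $\sigma$.*

(b) *Members of two different families cannot have blocks $(A+z\mid B)$ and $(A\mid B+z)$.*

(c) *Suppose the variables are partitioned into $A,B,C,D$, with $A,B,D$ nonempty and $*\notin A\cup B$. Suppose all members of the families $R,S,T$ have, respectively, the blocks*
$$(A\cup B\mid C\cup D),\qquad(A\cup D\mid B\cup C),\qquad(B\cup D\mid A\cup C).$$
*Then $f=\sum_\sigma\sigma_iu\otimes\sigma_jv\otimes r_\sigma$, with $u$ irreducible on $A+i$ and $v$ irreducible on $B+j$.*

(d) *If $n=6$, some outcome has a cap.*

*Proof.* We start with an observation. A quadratic form on $\mathbb C^4$ that vanishes on the unit vectors and on all sign vectors is zero. So if all twelve signatures factor across one bipartition, their whole span does. By Lemma 3.1(c) they have a common factor on one side. Every irreducible common factor involves $*$, because otherwise it would divide $f$.

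(a) Each $R_\sigma$ shares a factor with each $S_\tau$. Otherwise the third member of their related triple would be irreducible by Lemma 3.1(a). So all twelve factor across the given bipartition, and the observation applies.

(d) If there is no cap, every outcome is a product of unary signatures. Apply the observation to a bipartition into two pairs. It gives two common unary factors, and one of them avoids $*$. This is impossible.

(b) Write the two members as $u(A,z)v(B)$ and $u'(A)v'(z,B)$, and let $t$ be the third member of their related triple. Viewed as multilinear forms, irreducible signatures are irreducible polynomials. By the Nullstellensatz, we can evaluate the variables in $B+z$ so that $v=0$ and $v'\ne0$. This turns $t$ into a nonzero multiple of $u'$, so $A$ lies in one block of $t$.

The set $A$ is not itself a block, since then $u'$ would divide $uv$. The same two statements hold for $B$. Hence $A\cup B$ lies in one block of $t$, contrary to fragility.

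(c) Evaluate the variables in $C$ at a generic point, and shift the indices of $T$ so that $\rho_0=I$. We obtain
$$R_\sigma=u_\sigma(A,B)\,d_\sigma(D),\qquad S_\tau=v_\tau(A,D)\,b_\tau(B),\qquad T_\rho=w_\rho(B,D)\,a_\rho(A),$$
with all factors nonzero and $u_\sigma,v_\tau,w_\rho$ irreducible.

Absorb scalars to write one relation as $ud+vb+wa=0$. Reducing modulo $a$ and $b$ shows that $u=a\beta-\alpha b$ for some $\alpha,\beta$. Substituting this gives a $\delta$ with
$$u=a\beta-\alpha b,\qquad v=\alpha d-a\delta,\qquad w=b\delta-\beta d.$$
By irreducibility, $(a,\alpha)$, $(b,\beta)$, $(d,\delta)$ are bases of planes $U_A,U_B,U_D$. Each plane is determined by either of the two tensors that involve it. So the planes are the same for all related triples.

The tensor $u$ determines, up to a scalar, the isomorphism $[u]:U_A\to U_B$ with $a\mapsto b$ and $\alpha\mapsto\beta$. Define $[v]:U_A\to U_D$ and $[w]:U_B\to U_D$ likewise. Projectively,
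$$[v_\tau]=[w_{\sigma\tau}][u_\sigma],\qquad d_\sigma=[v_\tau]a_{\sigma\tau}.$$
Identify the planes by $[u_I]$ and $[v_I]$. Setting $\sigma=I$ or $\tau=I$ gives $[v_\sigma]=[w_\sigma]=[u_\sigma]^{-1}$. The first identity then says that $\sigma\mapsto[u_\sigma]$ is a homomorphism $K\to\mathrm{PGL}_2$.

Suppose $\kappa\ne I$ is in its kernel. Then $u_{\sigma\kappa}\propto u_\sigma$ and $d_{\sigma\kappa}\propto a_\sigma\propto d_\sigma$. So $S_I=\lambda ud+\mu u'd'$ for two members $ud,u'd'$ of the family $R$. If $d\propto d'$, then $d$ divides $S_I$. If not, $b_I$ divides both $\lambda u$ and $\mu u'$. Each case contradicts the irreducibility of $v_I$, $u$ or $u'$.

The homomorphism is therefore injective. Two distinct commuting involutions of $\mathrm{PGL}_2$ are simultaneously conjugate to $X,Z$. So $u_\sigma\propto\sigma$ in suitable bases of $U_A$ and $U_B$.

The $u_\sigma$ were not affected by evaluating $C$. Hence $f=\sum_\sigma\sigma(i,j)\otimes\sigma(U_A,U_B)\otimes r'_\sigma$. Use (3.1) to pair $i$ with $U_A$ and $j$ with $U_B$. This gives the required form. Its factors on $A+i$ and $B+j$ are irreducible by Lemma 3.1(a), because bases of $U_A$ and $U_B$ are coprime. ∎

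We next study signatures of the form
$$f=\sum_\sigma\sigma_ku\otimes\sigma_lv\otimes r_\sigma,\tag{5.7}$$
where $u,v$ are irreducible of arity at least $2$ on $A\ni k$ and $B\ni l$, and the $r_\sigma$ are signatures on a pair $e$.

**Lemma 5.6.** *If (5.7) holds, $|A|\ge3$ and $x\in A-k$, then $e$ is not a bridge of any outcome on $\{x,l\}$.*

*Proof.* Write $u=\sum_\rho\rho(k,x)\otimes u^\rho$. Move $\sigma_l$ through the contraction to $x$. This shows that $f_{xl}^\tau$ is a join, at $x$ and $l$, of $v$ with
$$t=\sum_\sigma\chi(\sigma,\tau)\,\sigma_k\sigma_x^{\mathsf T}u\otimes r_\sigma
=\sum_\rho\rho(k,x)\otimes u^\rho\otimes\hat r_\rho,$$
where each $\hat r_\rho$ is a signed sum of the $r_\sigma$.

Suppose $e$ is a bridge of $f_{xl}^\tau$. Then $x$ is not a unary block of $t$, since otherwise the outcome would have a block inside $B$. By Lemma 3.1(b), $t$ has two blocks. Each has size at least $2$ and contains exactly one element of $e$.

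If $k,x$ lie in the same block, the factor on the other block divides a nonzero $u^\rho\otimes\hat r_\rho$. That block then lies inside $A$ or inside $e$, which is impossible. If $k,x$ lie in different blocks, then $u^\rho\otimes\hat r_\rho$ is a join of the two factors up to a scalar, hence irreducible. This is impossible because $A-k-x$ is nonempty. ∎

Let $\{k,l\}$ be a bridge of $f_e^\sigma=u\otimes v$. Call it *one-sided* if $e$ is a bridge of no outcome on $\{k,l\}$. By Lemma 4.2, $e$ is then a cap of all four of these outcomes. Their other factors are the four Bell joins of $u$ and $v$. Expanding $f$ in these outcomes and applying (3.1) gives (5.7), with these same $u$ and $v$.

**Lemma 5.7.** *If $n\ge7$, no bridge is one-sided.*

*Proof.* Otherwise (5.7) holds, and we may assume $|A|\ge3$. For each $x\in A-k$, the pair $\{x,l\}$ is a bridge of $u\otimes v$, and it is one-sided by Lemma 5.6. So also $f=\sum_\sigma\sigma_xu\otimes\sigma_lv\otimes r'_\sigma$.

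The four signatures $\sigma_lv$ are independent. Hence $\sigma_ku\propto\sigma_xu$ whenever $r_\sigma\ne0$. Lemma 3.2 now gives an irreducible outcome, a contradiction. ∎

Call a pair *split* if one of its outcomes has exactly two blocks.

**Lemma 5.8.** *Suppose no bridge is one-sided.*

(a) *Every bridge is split, and all four outcomes on a split pair have two blocks.*

(b) *If $\{a,b\}$ is split and $c$ is another variable, then $\{a,c\}$ or $\{b,c\}$ is split.*

(c) *If $n\ge7$, the four outcomes on a split pair $e$ have the same bipartition $\pi(e)$ into blocks. If $e'$ crosses $\pi(e)$, then $e$ crosses $\pi(e')$.*

*Proof.* (a) Let $e'$ be a bridge of $f_e^\sigma$. Then $e$ is a bridge of some $f_{e'}^\tau$, so $e'$ is split. By Lemma 4.2, $e'$ is a bridge or a cap of every $f_e^{\sigma'}$. There are at least four choices of $e'$, and an outcome has at most two caps. So each $f_e^{\sigma'}$ has two blocks.

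(b) Choose a bridge $e'$, avoiding $c$, of an outcome on $\{a,b\}$. Some outcome on $e'$ has $\{a,b\}$ as a bridge. It also has $\{a,c\}$ or $\{b,c\}$ as a bridge.

(c) Now an outcome has at most one cap. Let two outcomes on $e$ have different bipartitions $(A\mid B)$ and $(A'\mid B')$. Some bridge of the first is not a bridge of the second, so it is the cap of the second, say $A'$. No other bridge of the first can fail to be a bridge of the second. So $B'$ lies inside one side, say $A$.

There are then $|B'|\ge3$ bridges of the second outcome inside $A$. All of them would be caps of the first outcome, a contradiction. The last assertion follows because no bridge is one-sided. ∎

### 5.5 The base case

**Lemma 5.9.** *If $n=6$, then $f$ is exceptional.*

*Proof.* We first show that $f$ has the form (5.7). This holds if some bridge is one-sided, so assume none is. By Lemmas 5.4 and 5.8, there are $i,j,k$ with $\{i,j\}$ and $\{j,k\}$ split. Each $R_\sigma$ and $S_\tau$ is a product of two invertible binary signatures. If their pairings all agree, Lemma 5.5(a) gives (5.7).

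Suppose $R_\sigma$ and $S_\tau$ have different pairings, and let $t$ complete their related triple. Each of the two has rank $4$ across the pairing of the other. So $t$ is nonzero and can factor only across the third pairing.

Moreover $t$ has no unary factor. A functional annihilating such a factor would send $R_\sigma$ and $S_\tau$ to proportional nonzero signatures with different blocks. Hence $\{i,k\}$ is split, and all twelve signatures have two blocks. The same argument shows that the pairings in each related triple are all equal or all different.

Number the three pairings by $\mathbb Z_3$. Then
$$c_R(\sigma)+c_S(\tau)+c_T(\sigma\tau\rho_0)=0\qquad\text{for all }\sigma,\tau.$$
Thus $\sigma\mapsto c_R(\sigma)-c_R(I)$ is a homomorphism $K\to\mathbb Z_3$, which must be zero. Likewise $c_S$ and $c_T$ are constant. Lemma 5.5(c), with four singleton sets, gives (5.7).

So $f$ is a local image of $F=\sum_\sigma\sigma\otimes\sigma\otimes r_\sigma$. In (5.7), contract $k$ with the first variable of $r_\sigma$. The outcome is a local image of $\sum_\sigma\pm\sigma\otimes\sigma r_\sigma$, which must factor into two binary signatures.

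If it factors across the displayed pairing, then $r_\sigma=c_\sigma\sigma w$ for a fixed matrix $w$. Otherwise $r_\sigma=\pm\sigma t_1\sigma w$ for fixed matrices $t_1=\sum_\rho\lambda_\rho\rho$ and $w$. In this case
$$r_\sigma=\varepsilon_\sigma\sum_\rho\chi(\sigma,\rho)\lambda_\rho\,\rho w$$
for some signs $\varepsilon_\sigma$. By (3.1), after re-pairing the first four variables,
$$F=2\sum_\rho\pm\lambda_\rho\,\rho\tau\otimes\rho\tau\otimes\rho w$$
for a fixed $\tau$.

In both cases, irreducibility of $f$ forces $w$ to be invertible and at least two coefficients to be nonzero. So $f$ is a local image of a spike, and Lemma 5.2 applies. ∎

### 5.6 The induction step

**Lemma 5.10.** *If $n\ge7$ and every variable lies in a cap, then $f$ is exceptional.*

*Proof.* By Lemmas 5.4 and 5.7, a split pair exists and Lemma 5.8 applies. By Lemma 5.8(b), being equal or forming a non-split pair is an equivalence relation on the variables. It has at least two classes.

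**Case 1.** Some class $E$ contains two variables $i,k$.

Let $j\notin E$. No bipartition $\pi(e')$ separates $i$ from $k$. By Lemma 5.8(c), a pair avoiding $i,j,k$ therefore crosses $\pi(ij)$ exactly when it crosses $\pi(jk)$. So the blocks of the families $R$ and $S$ agree away from $*$, and by Lemma 5.5(b) they agree entirely.

Lemma 5.5(a) gives an irreducible $u^{(j)}$ such that $\sigma_ju^{(j)}$ divides $f_{ik}^\sigma$ for every $\sigma$. Its variable set $A_j$ is the side of $\pi(ij)$ containing $k$, with $k$ replaced by $j$. In particular $|A_j|\ge2$.

A third element of $E$ would lie in every $A_j$. But a variable $j'$ on the other side of $\pi(ij)$ lies outside both $E$ and $A_j$. The sets $A_j$ and $A_{j'}$ are then distinct blocks of one outcome, hence disjoint. So $E=\{i,k\}$, and the sets $A_j$ are all the blocks of each nonzero outcome on $\{i,k\}$.

A Pauli operation on $i$ lets us assume from the start that $f_{ik}^I\ne0$. Then $u^{(x)}\propto u^{(j)}$ for $x\in A_j$. Consequently $\sigma_xu^{(j)}\propto\sigma_ju^{(j)}$ whenever $f_{ik}^\sigma\ne0$. Lemma 3.2 excludes $|A_j|\ge3$. Hence
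$$f=\sum_\sigma c_\sigma\,\sigma\otimes\sigma u_2\otimes\dots\otimes\sigma u_q$$
with invertible matrices $u_t$. Lemma 5.2 applies.

**Case 2.** Every pair is split.

There is a cap, so $\pi(ij)=(\{k,m\}\mid W)$ for some $i,j,k,m$. By Lemmas 4.2 and 5.8(c), $\pi(km)=(\{i,j\}\mid W)$. Consider the three families for $i,j,k$. The family $R$ has blocks $(W\mid\{m,*\})$.

For a pair $e'$ avoiding $i,j,k$, the bipartition $\pi(e')$ separates an even number of the pairs $ij,jk,ik$. So $e'$ crosses an even number of $\pi(ij),\pi(jk),\pi(ik)$. Away from $*$, the families $S$ and $T$ thus have bipartitions $(A\mid B+m)$ and $(A+m\mid B)$, for some partition $W=A\cup B$.

By Lemma 5.5(b), the variable $*$ lies with $m$ in both families or in neither. Blocks have size at least $2$, so $A$ and $B$ are nonempty. Lemma 5.5(c) applies, possibly after exchanging the names $A,B$. It applies with $C=\emptyset$ and $D=\{m,*\}$ in the first case, and with $C=\{m\}$ and $D=\{*\}$ in the second. We get
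$$f=\sum_\sigma\sigma_iu\otimes\sigma_jv\otimes r_\sigma(k,m),$$
with $u$ irreducible on $A+i$ and $v$ irreducible on $B+j$.

Since $|W|\ge3$, we may assume $|A|\ge2$. For $x\in A$, the pair $\{x,j\}$ crosses $\pi(km)$. So $\{k,m\}$ is a bridge of the outcomes on $\{x,j\}$. This contradicts Lemma 5.6. ∎

### 5.7 The proofs of Theorem 1.7 and Corollary 1.8

*Proof of Theorems 4.1 and 1.7.* Exceptional states are fragile by Lemma 5.1. The converse follows by induction on $n$. Lemma 5.9 is the base case, and Lemmas 5.3 and 5.10 give the step. ∎

*Proof of Corollary 1.8.* (1) By (5.3) and Lemma 3.3, a spike has an outcome of depth $n-4$, unless $q=4$ and its coefficients agree up to sign. In that case it is equivalent to $|\Psi_8\rangle$. Hexacode states have outcomes of depth $2=n-4$. Now apply Theorem 1.7.

(2) For irreducible $f$, this follows from Theorem 1.7, part (1) and the proof of Lemma 5.1. Let $f$ be reducible, with a block of size at least $3$. If two variables lie outside this block, some outcome on them is nonzero and keeps the block.

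Otherwise $f=a\otimes g$, with $a$ unary and $g$ irreducible of arity at least $5$. Contractions with $a$ realize all projections of $g$ in suitable local bases. By Theorem 1.4, one of them has depth at least $3$, unless all variables of $g$ share a bit in those bases. In that case Lemma 3.2(a) gives an irreducible outcome of $g$, of arity at least $3$.

(3) A state with the Bell property has even arity and appears in (2). A six-qubit spike does not have the property, because the second factor in (5.3) is not a Bell state. ∎

### 5.8 The proof of Theorem 1.9

*Proof.* Let $N\ge6$. A *cut* is an unordered partition of $[N]$ into two nonempty sides. Let $\mathcal C$ be any set of $n$ cuts that includes all cuts with a side of size $1$ or $2$. This is possible whenever
$$\tbinom{N+1}2\le n\le2^{N-1}-1,$$
and these intervals cover all $n\ge21$.

Label the sides of each cut by $0$ and $1$. Each $p\in[N]$ then determines a word $w_p\in\{0,1\}^{\mathcal C}$, and these words are distinct. Put $f=\sum_pc_p|w_p\rangle$, with arbitrary nonzero $c_p$.

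No coordinate is constant on the support. If $f$ were a tensor product, both factors would have at least two support points. Every coordinate would then take each value at least twice. This fails for a cut with a singleton side, so $f$ is irreducible. The same coordinate shows that $f$ is not exceptional, since every coordinate is balanced on the support of a spike.

Consider an outcome on two distinct cuts $a,b$. Their sum modulo $2$ is a cut, and only the words indexed by one side of it contribute. Let $V$ be the other side.

- If $|V|\le2$, take $c=a+b$.
- If $|V|\ge3$, take a cut $c\notin\{a,b\}$ with a singleton side inside $V$.

In both cases $c\in\mathcal C\setminus\{a,b\}$, and the coordinate $c$ is constant on the contributing words. The outcome is therefore zero or has a unary factor.

Finally, take $N=\lfloor\sqrt n\rfloor$ for large $n$. We freely choose $(\frac12+o(1))n$ cuts out of $(1-o(1))2^{N-1}$. This gives $2^{\Omega(n^{3/2})}$ families $\mathcal C$. Two families yield equivalent supports only if they differ by a permutation of $[N]$, and dividing by $N!$ does not affect the estimate. ∎
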